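\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fact}{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ot}{\otimes}

\title[Exponential degree bounds from one diagonal matrix]{Exponential degree bounds for invariants of cubic forms and tensors, from one diagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen and Makam proved that invariants of exponential degree are needed to define the null cone of tuples of cubic forms and of tuples of $3$-tensors. We give one short proof of both results. It uses one explicit symmetric tensor, one diagonal matrix fixing it, and the AM--GM inequality. The proof already works for a single form or a single tensor, in every dimension $N\ge 2$. It improves the order of the bound from $4^{N/3}$ to $N2^N$.
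\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a representation of a complex reductive group $G$. The \emph{null cone} is the common zero set of the homogeneous invariants of positive degree. Let $\sigma_G(X)$ be the least $D$ such that the homogeneous invariants of degrees $1,\dots,D$ already have this zero set. Let $\beta_G(X)$ be the least $D$ such that the invariants of degree at most $D$ generate $\C[X]^G$. Homogeneous generators of positive degree cut out the null cone, so $\beta_G(X)\ge\sigma_G(X)$. Every lower bound for $\sigma$ below is therefore also a lower bound for $\beta$.

\subsection*{Previous results}
Derksen and Makam \cite[Theorems 1.6 and 1.7]{DM1} proved that, for $N=3n$,
\begin{equation}\label{DM}
\sigma_{\SL_N}\big((S^3\C^N)^{\oplus4}\big)\ge \tfrac23(4^n-1),
\qquad
\sigma_{\SL_N^3}\big((\C^N\ot\C^N\ot\C^N)^{\oplus9}\big)\ge 4^n-1 .
\end{equation}
In each case they construct a tuple, prove that its orbit is closed by a moment map criterion, and compute its full stabilizer, which is a torus. They then find a representation of this torus whose invariants have large degree, and transfer the bound by the Grosshans principle.

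In \cite{DM2} they reduced the numbers of copies from $4$ and $9$ to $3$ and $5$, with the same bounds. They also extended the results to positive characteristic, other than $2$ in the case of cubic forms. That proof follows the same plan, with Kempf's theory of optimal subgroups in place of the moment map. These are the best results, and the only proofs, that I know of.

\subsection*{What is new}

\begin{theorem}\label{main}
For all $N\ge2$ and $m\ge1$,
\begin{align*}
\textup{(a)}\qquad &\sigma_{\SL_N}\big((S^3\C^N)^{\oplus m}\big)\ \ge\ \frac{N\,2^{N-1}}{\gcd(N,3)},\\[2pt]
\textup{(b)}\qquad &\sigma_{\SL_N^3}\big((\C^N\ot\C^N\ot\C^N)^{\oplus m}\big)\ \ge\ N\,2^{N-1}.
\end{align*}
\end{theorem}

For $N=3n$ both right-hand sides are at least $n2^{3n-1}\ge4^n$. So Theorem~\ref{main} contains \eqref{DM} for every $n\ge1$, as well as the improvements in \cite{DM2} over $\C$.

The idea is that if a group element multiplies a vector $v$ by a root of unity of order $r$, then a homogeneous invariant can be nonzero at $v$ only if $r$ divides its degree. We write down one vector outside the null cone for which $r$ is exponentially large. The same vector serves for (a) and (b). We do not need to prove that an orbit is closed, to determine a stabilizer, or to compare two invariant rings. The only input from invariant theory is the following textbook fact (see \cite[Chapter~2]{DK}), whose proof we recall.

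\begin{fact}
If $0$ is not in the Euclidean closure of the orbit $Gv$, then some homogeneous invariant of positive degree is nonzero at $v$.
\end{fact}

\begin{proof}
An orbit is constructible, so its Euclidean and Zariski closures agree. Hence some polynomial is $0$ on $Gv$ and $1$ at the origin. Average it over a maximal compact subgroup, which is Zariski dense in $G$. (We only need $\SU_N^3\subset\SL_N^3$.) The result is an invariant with constant term $1$ that vanishes at $v$. One of its homogeneous components of positive degree is therefore nonzero at $v$.
\end{proof}

\subsection*{Credit}
The ingredients are known, and the contribution is their combination. That symmetries of a point force divisibility of degrees is classical. It is used for binary forms in \cite{BDP}, and it underlies the \emph{degree period} of B\"urgisser and Ikenmeyer \cite[\S3]{BI}. Our tensor is a rescaling of the chain, or Delsarte, cubic
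\begin{equation}\label{chain}
F=x_1^2x_2+x_2^2x_3+\dots+x_{N-1}^2x_N+x_N^3,
\end{equation}
whose cyclic symmetry is well known in the study of automorphisms of hypersurfaces \cite{GLM,Zheng}. Step~2 below is the easy direction of the Kempf--Ness theorem \cite{KN}, proved directly. Using a sparse support to obtain orthogonality, as in Step~1, goes back to Dadok and Kac \cite{DaK}, and is also done in \cite{DM1,FR}.

\section{Proof of Theorem~\ref{main}}

Identify $S^3\C^N$ with the space of symmetric tensors in $\C^N\ot\C^N\ot\C^N$. An element $g\in\GL_N$ acts on tensors as $g\ot g\ot g$. Let $e_1,\dots,e_N$ be the standard basis, and write $e_{j,k}=e_j\ot e_k$ and $e_{i,j,k}=e_i\ot e_j\ot e_k$. We use the standard Hermitian norms.

Define
\[
p_0=0,\qquad p_i=\frac{1-p_{i-1}}2\quad(1\le i<N),\qquad p_N=1-p_{N-1}.
\]
By induction, all these numbers lie in $[0,1]$. Our symmetric tensor is
\[
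T=\sum_{i=1}^{N-1}\sqrt{p_i}\,\big(e_{i,i,i+1}+e_{i,i+1,i}+e_{i+1,i,i}\big)+\sqrt{p_N}\,e_{N,N,N}.
\]
The $m$-tuple $v=(T,0,\dots,0)$ lies in both representations in the theorem.

\subsection*{Step 1: $T$ is balanced}
Call a tensor \emph{balanced} if each of its three $N\times N^2$ flattenings has orthonormal rows. Since $T$ is symmetric, it suffices to check the first flattening. We have $T=\sum_i e_i\ot R_i$, with rows
\begin{align*}
R_i&=\sqrt{p_{i-1}}\,e_{i-1,i-1}+\sqrt{p_i}\,(e_{i,i+1}+e_{i+1,i})\qquad(1\le i<N),\\
R_N&=\sqrt{p_{N-1}}\,e_{N-1,N-1}+\sqrt{p_N}\,e_{N,N},
\end{align*}
where the first term of $R_1$ is absent. These rows have disjoint supports. Their squared norms are $p_{i-1}+2p_i=1$ and $p_{N-1}+p_N=1$.

\subsection*{Step 2: $v$ is outside both null cones}
Let $h\in\SL_N^3$. The singular value decomposition in each factor gives $h=u\,(A,B,C)\,u'$. Here $u$ and $u'$ are triples of unitary matrices, and $A=\diag(a_i)$, $B=\diag(b_j)$, $C=\diag(c_k)$ have positive diagonal entries and determinant $1$.

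The tensor $S=u'T$ is balanced, because $u'$ multiplies each flattening on the left and on the right by unitary matrices. So the weights $w_{ijk}=|S_{ijk}|^2/N$ sum to $1/N$ when any one index is fixed, and to $1$ in total. Since $u$ preserves the norm, the weighted AM--GM inequality gives
\[
\frac{\|hT\|^2}{N}
=\sum_{i,j,k}w_{ijk}\,(a_ib_jc_k)^2
\ \ge\ \prod_{i,j,k}(a_ib_jc_k)^{2w_{ijk}}
=(\det A\,\det B\,\det C)^{2/N}=1 .
\]
By the Fact, some homogeneous $\SL_N^3$-invariant of positive degree is nonzero at $T$. Its restriction to symmetric tensors is an $\SL_N$-invariant that is nonzero at $T$. Applying these invariants to the first entry of an $m$-tuple shows that $v$ is outside both null cones.

\subsection*{Step 3: an invariant that is nonzero at $v$ has large degree}
Put $q=2^{N-1}$. For a $q$-th root of unity $\zeta$, let
\[
g=\diag(t_1,\dots,t_N)=\diag\big(\zeta,\ \zeta^{-2},\ \zeta^{4},\ \dots,\ \zeta^{(-2)^{N-1}}\big).
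\]
Then $t_i^2t_{i+1}=1$ for $i<N$, and $t_N=1$. Hence $gT=T$.

We have $\det g=\zeta^s$, where $s=1-2+4-\dots+(-2)^{N-1}$ is odd and thus prime to $q$. So we can choose $\zeta$ such that $\det g$ is any prescribed $q$-th root of unity. Fix a primitive $Nq$-th root of unity $\lambda$, and choose $\zeta$ with $\det g=\lambda^{-N}$. Then
\[
\lambda g\in\SL_N\qquad\text{and}\qquad(\lambda g)\,v=\lambda^3v .
\]

Now let $f$ be a homogeneous invariant of degree $d>0$, for either action, with $f(v)\ne0$. Then $f(v)=f(\lambda^3v)=\lambda^{3d}f(v)$, so
\[
Nq\mid 3d .
\]
In particular $d\ge Nq/\gcd(N,3)$.

In case (b), $f$ is also invariant under $(\omega I,I,I)$, where $\omega$ is a primitive $N$-th root of unity. So $d/N$ is an integer. Since $q$ divides $3(d/N)$ and is a power of $2$, it divides $d/N$. Thus $d\ge Nq$.

By Step~2, any set of homogeneous invariants of positive degree that defines the null cone contains such an $f$. This proves Theorem~\ref{main}. \qed

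\section{Complements}

Nothing in this section is used in the proof above.

\subsection*{Cubic forms alone}
For part (a), one can replace Steps~1 and~2 by the existence of the discriminant. This is a homogeneous $\SL_N$-invariant of cubic forms, of degree $N2^{N-1}$, which is nonzero exactly at the forms that define smooth projective hypersurfaces \cite{Dem}.

The form $F$ in \eqref{chain} is smooth. Indeed, suppose that $F$ and all its partial derivatives vanish at $x$, and put $x_0=0$. The equations
\[
0=x_i\,\partial_iF=x_{i-1}^2x_i+2x_i^2x_{i+1}\qquad(1\le i<N)
\]
give successively $x_ix_{i+1}=0$ for all $i<N$. Then $F=0$ gives $x_N=0$. Now $\partial_{i+1}F=0$ reads $x_i^2=0$ for $i<N$, so $x=0$.

Hence $F$ is outside the null cone. The matrix $g$ fixes each monomial of $F$, so Step~3 applies to $(F,0,\dots,0)$ and proves (a). It also shows that when $3\nmid N$, no homogeneous invariant of positive degree smaller than that of the discriminant is nonzero at $F$.

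\subsection*{The transfer theorem}
Derksen and Makam deduce \eqref{DM} from a general comparison result \cite[Theorem~1.5]{DM1}, which our proof bypasses. For completeness we include a direct proof of it. This is the standard extension and averaging argument behind their use of the Grosshans principle, and I claim no novelty for it.

\begin{proposition}
Let $V$ and $W$ be representations of a complex reductive group $G$. Let $v\in V$ have a closed orbit and reductive stabilizer $H$. Then $P\mapsto P(v,\cdot)$ is a degree non-increasing surjection $\C[V\oplus W]^G\to\C[W]^H$, and
\[
\beta_G(V\oplus W)\ge\beta_H(W),\qquad \sigma_G(V\oplus W)\ge\sigma_H(W).
\]
\end{proposition}

\begin{proof}
The map is clearly an algebra homomorphism that does not increase degrees. Let $f\in\C[W]^H$. In characteristic zero the orbit map $G/H\to Gv$ is an isomorphism. So $(gv,w)\mapsto f(g^{-1}w)$ is a well-defined regular $G$-invariant function on the closed subvariety $Gv\times W$. Extend it to a polynomial on $V\oplus W$, and average over a maximal compact subgroup. Averaging does not change the values on $Gv\times W$, so we obtain an invariant $P$ with $P(v,\cdot)=f$. This proves surjectivity, and with it the inequality for $\beta$.

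Let $D=\sigma_G(V\oplus W)$, and let $w$ be a common zero of the homogeneous $H$-invariants of degrees $1,\dots,D$. The homomorphism $P\mapsto P(v,tw)\in\C[t]$ sends the $G$-invariants of degree at most $D$ to constants. By a theorem of Hilbert \cite[Chapter~2]{DK}, the invariant ring is integral over the subalgebra generated by any homogeneous invariants that define the null cone. A polynomial in $t$ that is integral over $\C$ is constant, so every $G$-invariant is sent to a constant. By surjectivity, $f(tw)$ is constant for every $f\in\C[W]^H$. Thus $w$ is in the null cone, and $\sigma_H(W)\le D$.
\end{proof}

\end{document}
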